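\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dbar}{\overline{\partial}}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[The minimal area problem]{The minimal area problem for univalent functions,\\ Schwarz functions, and slit domains}
\author{Claude}
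\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Aharonov--Shapiro problem of minimizing the area of the image of a univalent function whose first $n$ Taylor coefficients are prescribed. For every $n$ and all complex data that allow finite area, we prove that the extremal function is unique, and we characterize it by a condition on a quadratic differential. We show that its image is obtained by removing finitely many analytic slits from a finitely connected domain parametrized by an Abelian integral. Already for $n=3$, this domain can be multiply connected and can fail to be a quadrature domain.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

One of the origins of the theory of quadrature domains is an extremal problem: how small can the area of $f(\D)$ be, if $f$ is univalent and finitely many of its Taylor coefficients are given? Aharonov and Shapiro took up this question in 1973, and observed that sufficiently regular extremal domains satisfy quadrature identities \cite{AS74,AS76}.

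A model for what one hopes to prove is the classical theory of the coefficient body. There, the functions belonging to boundary points are unique, and they map onto the complement of finitely many trajectories of a quadratic differential \cite{Tei38,SS50}.

In the minimal area problem, however, slits coexist with a free boundary, and the regularity of the extremal domain is a serious difficulty. The case where only the second coefficient is prescribed was completed in 1999 by Aharonov, Shapiro and Solynin, who used symmetrization \cite{ASS99}. Symmetrization does not preserve higher coefficients. To our knowledge, both the regularity and the uniqueness of extremal functions have remained open for $n\geq3$.

This paper treats all $n$ and arbitrary complex data. We obtain three results.
\begin{enumerate}
\item The extremal function is unique, and a first order condition is both necessary and sufficient for extremality (Theorem~\ref{thm:A}).
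\item The extremal domain has piecewise analytic boundary, and it is described by a meromorphic differential on a compact Riemann surface (Theorem~\ref{thm:B}).
\item For $n=3$, we compute the minimal area on an open set of real data, and we exhibit a new type of extremal domain (Theorem~\ref{thm:C}).
\end{enumerate}

\subsection{The extremal function}

Let $\cS$ be the class of univalent functions $f(z)=z+a_2z^2+\cdots$ on $\D$, and let
$$
A(f)=\int_\D|f'|^2=\pi\sum_{k\geq1}k|a_k|^2
$$
be the area of the image. Fix $n\geq2$. The \emph{coefficient body} $V_n\subset\C^{n-1}$ consists of the points $a=(a_2,\dots,a_n)$ that come from functions in $\cS$. For $a\in V_n$, let $m(a)$ be the infimum of $A(f)$ over all $f\in\cS$ with these coefficients. We call $f$ \emph{extremal} for $a$ if it has these coefficients and $A(f)=m(a)<\infty$.

To a function $f\in\cS$ we attach the domains
$$
\Omega=f(\D)\qquad\text{and}\qquad D=\Int\overline{\Omega}.
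$$
Thus $\partial\Omega$ is the disjoint union of the \emph{free boundary} $\partial D$ and the \emph{slit set} $D\setminus\Omega$.

\begin{defn}\label{def:bal}
A bounded function $f\in\cS$ is \emph{balanced of order $n$} if there is a Laurent polynomial $P(z)=\sum_{|k|\leq n-1}c_kz^k$, non-negative on $\T$, such that the function $Q$ defined on $\Omega\setminus\{0\}$ by
\begin{equation}\label{eq:Q}
Q(f(z))\,f'(z)^2=-\frac{P(z)}{z^2}
\end{equation}
has the following properties.
\begin{enumerate}
\item[(B1)] $Q$ extends holomorphically to $D\setminus\{0\}$.
\item[(B2)] $|Q(w)|\to1$ as $w\to\partial D$.
\item[(B3)] $|Q|\geq1$ on $D\setminus\Omega$.
\end{enumerate}
\end{defn}

\begin{theorem}\label{thm:A}
We have $m(a)<\infty$ if and only if $a\in\Int V_n$. For each such $a$ there is exactly one extremal function $f_a$. A function in $\cS$ is extremal for its first $n$ coefficients if and only if it is balanced of order $n$.

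Moreover, $a\mapsto f_a$ is a homeomorphism from $\Int V_n$ onto the space of balanced functions of order $n$, with the topology of locally uniform convergence.
\end{theorem}

Necessity is proved in Sections~\ref{sec:var} and~\ref{sec:rat}, and the rest in Section~\ref{sec:rigid}.

\subsection{The extremal domain}

A \emph{cusp} of $D$ is a boundary point $w_0$ near which $D$ is the univalent image of a half-disk under a holomorphic germ $w_0+c\tau^2+O(\tau^3)$, $c\neq0$. A \emph{double point} is an isolated point of tangency of two regular analytic arcs of $\partial D$.

\begin{theorem}\label{thm:B}
Let $f=f_a$, where $a\in\Int V_n$.
\begin{enumerate}
\item The domain $D$ is finitely connected. Its boundary is regular and real-analytic, apart from finitely many cusps and double points.
\item The set $D\setminus\Omega$ consists of finitely many analytic arcs with disjoint closures, along which $Q\,dw^2>0$. Each of these slits starts at a cusp, and ends either at another cusp or at a point of $D$. At most $n-1$ slits end in $D$.
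\item The function $f$ extends holomorphically across $\T$, except at finitely many points $z_0$ where it is a convergent power series in $(z-z_0)^{1/2}$. Moreover, $f\in C^{1,1/2}(\overline\D)$.
\item The differential $dw$ extends meromorphically to the Schottky double of $D$, with a single pole, of order at most $n+1$. For every $h$ holomorphic near $\overline\Omega$,
\begin{equation}\label{eq:quad}
\int_\Omega h'=-\pi\Res_0(hQ).
\end{equation}
If $D$ is simply connected, then $D=p(\D)$ for a univalent polynomial $p$ of degree at most $n$ with $p(0)=0$.
\end{enumerate}
\end{theorem}

\noindent The proof is given in Section~\ref{sec:reg}.

\subsection{Three coefficients}

The right side of \eqref{eq:quad} is a linear combination of $h'(0),\dots,h^{(n)}(0)$. A \emph{quadrature domain} satisfies an identity of this kind, with finitely many nodes, for all integrable holomorphic functions, and not just for derivatives. Equivalently, $\overline w$ extends from the boundary to a meromorphic function in the domain, the \emph{Schwarz function} \cite{AS76}. For $n=2$, the domain $D$ is always a simply connected quadrature domain. This does not persist.

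\begin{theorem}\label{thm:C}
Let $n=3$.
\begin{enumerate}
\item If $a_2\in(-2,2)$ and $a_3\in\R$ satisfy $0<1+a_3-a_2^2\leq(2-|a_2|)^2/6$, then $(a_2,a_3)\in\Int V_3$ and
$$
m(a_2,a_3)=\frac{8\pi}{9\,(1+a_3-a_2^2)}.
$$
\item If $a=(c,c^2/3)$, where $c>\sqrt3/2$ is sufficiently close to $\sqrt3/2$, then $a\in\Int V_3$, and the domain $D$ of $f_a$ is multiply connected and is not a quadrature domain.
\end{enumerate}
\end{theorem}

This is proved in Section~\ref{sec:ex}. Our argument does not bound the connectivity of $D$ in terms of $n$. The bounds for quadrature domains in \cite{LM16} suggest the following question.

\begin{question}
Is the connectivity of $D$ always at most $n-1$?
\end{question}

\subsection{Connections with earlier work}

\begin{enumerate}
\item For $n=2$ and $1/2<|a_2|<2$, Aharonov, Shapiro and Solynin proved that the extremal domain is a slit cardioid and that $m(a_2)=\frac{27\pi}{8}(2-|a_2|)^{-2}$ \cite{ASS99}. We deduce this from Theorem~\ref{thm:A} in Remark~\ref{rem:two}.
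\item In \cite{ASS01} they solved the problem in which $|f(r)|$ is prescribed, obtaining regularity by symmetrization and polarization. They also identified the Jordan domains that satisfy the resulting quadrature identities, and extended that identification to a larger number of data. Classes of functions with an integral representation are treated in \cite{ASS06}, and a problem with a geometric constraint in \cite{BS04}.
\item The description of quadrature identities by differentials on the Schottky double is due to Gustafsson \cite{Gus83}. Part (4) of Theorem~\ref{thm:B} follows by his method once regularity is known.
\item Sakai classified the boundary points of domains that have a Schwarz function \cite{Sak91}. His theorem does not apply directly here. Our Schwarz function equals $\overline w$ only up to a constant on each component of $\C\setminus\overline\Omega$, and a priori there may be infinitely many components.
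\end{enumerate}

\subsection{Proof techniques}

The argument has four steps.
\begin{itemize}
\item Variations of Schiffer and Loewner type give \eqref{eq:Q}. They also give a continuous function $S$ on $\C^*$ with $dS=Q\,dw$ on $\Omega$ and $dS=d\overline w$ off $\Omega$.
\item For $|t|<1$, the map $w-tS(w)$ is quasiregular, and we straighten it to a rational map. Following its critical points as $t$ varies gives (B2) with no assumption on $\partial\Omega$. Quasiconformal surgery was applied to Schwarz functions, for a different purpose, by Lee and Makarov \cite{LM16}.
\item Conditions (B1)--(B3) make the metric $\max(|Q|,1)\,|dw|^2$ non-positively curved. We use it in place of the flat metric $|Q|\,|dw|^2$ of Teichm\"uller's uniqueness argument \cite{Tei38}. Convexity along geodesic homotopies, familiar from harmonic maps \cite{Har67}, then gives sufficiency and uniqueness.
\item To rule out infinitely many slits, we turn the two sides of $\Omega$ at a boundary point into minimal graphs, as in Traizet's correspondence \cite{Tra14}. We count the nodal domains of their difference, in the spirit of Lewy \cite{Lew72}. This local problem is a two-phase Bernoulli problem. Finiteness theorems for its symmetric solutions and for thin two-membrane problems appear in \cite{DSV21,FSV24}; we prove directly the statement that we need.
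\end{itemize}

\medskip
\noindent\textbf{Notation:}
\begin{itemize}
\item $\D$ is the unit disk, $\T=\partial\D$, and $\C^*=\C\setminus\{0\}$.
\item $|K|$ and $\chi_K$ are the area and the indicator function of $K$. Integrals over plane sets are taken with respect to area.
\item If $g$ is holomorphic near $0$ and $g(0)=0$, then $j(g)\in\C^n$ is the vector of its coefficients of $z,\dots,z^n$.
\item $\cC$ and $\cB$ are the Cauchy and Beurling transforms, so $\dbar\cC h=h$ and $\partial\cC h=\cB h$. The operator $\cB$ is an isometry of $L^2(\C)$, and $\int g\,\cB h=\int h\,\cB g$.
\end{itemize}

\section{Variations of an extremal function}\label{sec:var}

If $m(a)<\infty$, then an extremal function exists, by the compactness of $\cS$ and Fatou's lemma. In this section and the next, $f$ is any extremal function and $E=\C\setminus\Omega$.

We use the following facts on the Beltrami equation $\dbar\psi=\mu\,\partial\psi$, $\|\mu\|_\infty<1$ (see \cite{AB60} and \cite[Chapter~5]{AIM09}). Normalized quasiconformal solutions exist on $\C$ and on $\D$. If $\mu$ depends linearly on finitely many parameters, then the former depend holomorphically on the parameters, and the latter real-analytically. Every continuous $W^{1,2}_{\rm loc}$ solution is a holomorphic function of a quasiconformal one.

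\subsection{The Lagrange multiplier}

Let $\mu$ be bounded, with compact support in $\C^*$, and put $v_\mu=\cC\mu-\cC\mu(0)$. If $\|\mu\|_\infty<1$, then
$$
\psi^\mu(w)=w+\cC h(w)-\cC h(0),\qquad h=(I-\mu\cB)^{-1}\mu,
$$
is a quasiconformal map of $\C$ with coefficient $\mu$, and it fixes $0$. We have $|\psi^\mu(\Omega)|=\int_\Omega(|1+\cB h|^2-|h|^2)$. Since $|\Omega|<\infty$, this area is real-analytic on finite-dimensional spaces of small coefficients $\mu$. For real $t$,
\begin{equation}\label{eq:first}
\psi^{t\mu}=w+tv_\mu+O(t^2),\qquad
|\psi^{t\mu}(\Omega)|=|\Omega|+2t\re\int\mu\,\cB\chi_\Omega+O(t^2).
\end{equation}

Let $\ell(g)$ be a complex-linear function of $j(g)$, and put $R_\ell(w)=\sum_{k=1}^n\ell(f^k)w^{-k-1}$. Stokes' formula gives
\begin{equation}\label{eq:R}
\pi\ell(v_\mu\circ f)=\pi\Res_0(v_\mu R_\ell)=-\int\mu R_\ell .
\end{equation}
If $\ell\neq0$, then $R_\ell$ has finitely many zeros. As $|E|>0$, no such $\ell$ annihilates $v_\mu\circ f$ for all $\mu$ supported in $E$. We can therefore choose $\mu_1,\dots,\mu_n$, supported in $E$, such that
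$$
s\longmapsto j(v_{\mu_s}\circ f),\qquad \mu_s=s_1\mu_1+\dots+s_n\mu_n,
$$
is an automorphism of $\C^n$. From now on, $\ell$ is the functional defined by
\begin{equation}\label{eq:ell}
\pi\ell(v_{\mu_s}\circ f)=\int\mu_s\,\cB\chi_\Omega\qquad(s\in\C^n).
\end{equation}

\subsection{Shrinking the disk}

Put $b_k=\ell(z^{k+1}f')$, so that $b_k=0$ for $k\geq n$, and set
$$
P(z)=b_0+\sum_{k=1}^{n-1}\bigl(b_kz^{-k}+\overline{b_k}z^k\bigr).
$$
For every $p$ holomorphic near $0$, we have
\begin{equation}\label{eq:P}
\ell(zpf')=\Res_0(pP/z).
\end{equation}
We define $Q$ by \eqref{eq:Q}.

\begin{prop}\label{prop:lip}
The function $P$ is real on $\T$, the derivative $f'$ is bounded, and $|f'|^2\leq P$ almost everywhere on $\T$. In particular, $\Omega$ is bounded and $|\partial\Omega|=0$. Moreover,
\begin{equation}\label{eq:liminf}
\liminf_{\Omega\ni w\to\partial\Omega}|Q(w)|\geq1 .
\end{equation}
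\end{prop}

\begin{proof}
Let $p$ be a polynomial with $\re p>0$ on $\overline\D$. For small $t>0$, the function $\omega_t(z)=ze^{-tp(z)}$ maps $\D$ univalently into itself. The boundary of its image has the polar equation $r=1-t\re p(e^{i\theta})+O(t^2)$. Put $U_t=\D\setminus\omega_t(\D)$.

By the implicit function theorem, there is a smooth path $s(t)$ with $s(0)=0$ such that $g_t=\psi^{\mu_{s(t)}}\circ f$ satisfies $j(g_t\circ\omega_t)=j(f)$. Differentiation gives $j(v_{\mu_{s'(0)}}\circ f)=j(zpf')$. Since $g_t\circ\omega_t$ is a competitor, \eqref{eq:first} and \eqref{eq:ell} yield
$$
\int_{U_t}|g_t'|^2\leq A(g_t)-A(f)=2\pi t\re\ell(zpf')+O(t^2).
$$
We also have $\|g_t'-f'\|_{L^2(\D)}=\|\partial\psi^{\mu_{s(t)}}-1\|_{L^2(\Omega)}=O(t)$. Hence
\begin{equation}\label{eq:shrink}
\frac1t\int_{U_t}|f'|^2\leq2\pi\re\ell(zpf')+O(t^{1/2}).
\end{equation}

The choice $p=1$ shows that $f'$ lies in the Hardy space $H^2$. The choices $p=1+iy$, $y\in\R$, show that $b_0$ is real, so $P$ is real on $\T$. The radial maximal function of $f'$ is in $L^2(\T)$, so we may let $t\to0$ in \eqref{eq:shrink}. By \eqref{eq:P}, we get
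$$
\int_0^{2\pi}|f'|^2\re p\,d\theta\leq\int_0^{2\pi}P\re p\,d\theta .
$$
Here $\re p$ can be any positive trigonometric polynomial. So $|f'|^2\leq P$ almost everywhere, and $f'$ is bounded.

By the Fej\'er--Riesz theorem, $P(z)=h(z)\overline{h(1/\overline z)}$ for a polynomial $h$ without zeros in $\D$. Such a polynomial is outer, so $|f'|\leq|h|$ in $\D$. Thus $|Q(f(z))|\geq|\overline{h(1/\overline z)}/h(z)|$. The right side is the modulus of a rational function that is unimodular on $\T$, and \eqref{eq:liminf} follows.
\end{proof}

\subsection{A Schwarz function}

\begin{prop}\label{prop:S}
There is a continuous function $S\in W^{1,2}_{\rm loc}(\C^*)$ with
\begin{equation}\label{eq:S}
\partial S=Q\chi_\Omega,\qquad\dbar S=\chi_E .
\end{equation}
It is holomorphic on $D\setminus\{0\}$, with a pole of order at most $n$ at $0$. The function $S-\overline w$ is constant on each component of $\C\setminus\overline\Omega$, and vanishes on the unbounded one.
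\end{prop}

\begin{proof}
Let $\mu$ be either bounded with compact support in $E$, or smooth with compact support in $\Omega\setminus\{0\}$. Put $\nu=(\mu\circ f)\overline{f'}/f'$. For small real $t$, let $\omega_t$ be the quasiconformal map of $\D$ onto itself with coefficient $t\nu$ that fixes $0$ and $1$. Its derivative $\dot\omega$ at $t=0$ satisfies $\dbar\dot\omega=\nu$, $\dot\omega(0)=0$, and $\re(\dot\omega/z)=0$ on $\T$. The maps
$$
f_{s,t}=\psi^{\mu_s+t\mu}\circ f\circ\omega_t^{-1}
$$
are holomorphic and univalent. Their $t$-derivative at $(s,t)=(0,0)$ is $v_\mu\circ f-f'\dot\omega$. Solve the equation $j(f_{s,t})=j(f)$ for $s=s(t)$. Along this path the area has a minimum at $t=0$. By \eqref{eq:first} and \eqref{eq:ell},
\begin{equation}\label{eq:EL}
\re\int\mu\,\cB\chi_\Omega=\pi\re\ell(v_\mu\circ f-f'\dot\omega).
\end{equation}
By \eqref{eq:Q}, \eqref{eq:P} and Stokes' formula,
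$$
-\int_\Omega\mu Q=\int_\D\frac{\nu P}{z^2}
=\frac12\int_0^{2\pi}\frac{\dot\omega}{z}P\,d\theta-\pi\ell(f'\dot\omega).
$$
The integral over the circle is purely imaginary. Together with \eqref{eq:R}, this turns \eqref{eq:EL} into $\re\int\mu\,(\cB\chi_\Omega+R_\ell+Q\chi_\Omega)=0$. Since $\mu$ may be replaced by $i\mu$, we conclude that
$$
\cB\chi_\Omega+R_\ell+Q\chi_\Omega=0\quad\text{almost everywhere}.
$$

It follows that the continuous function
$$
S(w)=\overline w-\cC\chi_\Omega(w)+\sum_{k=1}^n\frac{\ell(f^k)}{k\,w^k}
$$
satisfies \eqref{eq:S}. As $|D\cap E|=0$, it is holomorphic on $D\setminus\{0\}$ by Weyl's lemma. Finally, $S-\overline w$ has zero gradient off $\overline\Omega$ and tends to $0$ at infinity.
\end{proof}

\section{Straightening the Schwarz function}\label{sec:rat}

We extend $Q$ to $D\setminus\{0\}$ by $Q=S'$. This gives (B1), and \eqref{eq:liminf} gives (B3). To prove (B2), we need an upper bound for $|Q|$ at the free boundary. It comes from the maps
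$$
\Phi_t(w)=w-tS(w),\qquad t\in\D.
$$
By \eqref{eq:S}, they satisfy $\dbar\Phi_t=-t\chi_E\,\partial\Phi_t$. Let $\psi_t$ be the quasiconformal map of $\C$ with coefficient $-t\chi_E$ that fixes $0$ and $1$.

\begin{lem}\label{lem:rat}
We have $\Phi_t=G_t\circ\psi_t$, where $G_t(\xi)=\sum_{k=-n}^1\gamma_k(t)\xi^k$ and the functions $\gamma_k$ are holomorphic on $\D$.
\end{lem}

\begin{proof}
The function $G_t=\Phi_t\circ\psi_t^{-1}$ is holomorphic on $\C^*$. Since $\psi_t$ is conformal near $0$, it has at worst a pole of order $n$ there. Near infinity $\Phi_t=w-t\overline w$ is injective, so $G_t$ has a simple pole at infinity. This gives the stated form.

Fix distinct points $w_1,\dots,w_{n+2}\in\C^*$. The equations $G_t(\psi_t(w_i))=\Phi_t(w_i)$ form a non-singular linear system of Vandermonde type for the $\gamma_k(t)$. Its entries are holomorphic in $t$, and hence so is its solution.
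\end{proof}

\begin{prop}\label{prop:nec}
Every extremal function is balanced of order $n$.
\end{prop}

\begin{proof}
The function
$$
J(t,w)=G_t'(\psi_t(w))
$$
is continuous on $\D\times\C^*$ and holomorphic in $t$, and $J(0,w)=1$. Near a point $w\notin\overline\Omega$, the map $\Phi_t$ is real-affine and injective. Hence $J(\cdot,w)$ has no zeros. Every $w_0\in\partial D$ is a limit of such points, so $J(\cdot,w_0)$ has no zeros by Hurwitz's theorem.

Suppose that $w_k\in\Omega$ tend to $w_0\in\partial D$ and that $|Q(w_k)|\geq1+\delta$, where $\delta>0$. Put $t_k=1/Q(w_k)$. Then $\Phi_{t_k}'(w_k)=0$, so $J(t_k,w_k)=0$. A limit point $t\in\D$ of the $t_k$ satisfies $J(t,w_0)=0$, a contradiction. Since $\Omega$ is dense in $D$, this and \eqref{eq:liminf} prove (B2).
\end{proof}

\section{Rigidity of balanced functions}\label{sec:rigid}

In this section $f$ is any balanced function of order $n$. By (B2) and (B3), inequality \eqref{eq:liminf} holds. So $f'$ is bounded, and $|\partial\Omega|=0$. Since $P$ is real on $\T$ and not identically zero, $Q$ has a pole at $0$ of some order $N$ with $2\leq N\leq n+1$.

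\begin{prop}\label{prop:rigid}
Let $g\in\cS$ be continuous on $\overline\D$, with $j(g)=j(f)$. Then $A(g)\geq A(f)$, with equality only if $g=f$.
\end{prop}

\begin{proof}
\textbf{Step 1: A non-positively curved metric.}
Put $\rho^2=\max(|Q|,1)$ on $D\setminus\{0\}$ and $\rho=1$ off $D$. By (B1) and (B2), the function $\log\rho$ is continuous on $\C^*$. It is non-negative, and harmonic where it is positive. So it is subharmonic.

The function $\log\rho+\frac N2\log|w|$ extends to a continuous subharmonic function on $\C$, harmonic near $0$ and outside a compact set. Convolve it with a smooth radial probability density supported in $\{|w|<\eps\}$, and write the result as $\log\rho_\eps+\frac N2\log|w|$. Then $\rho_\eps\geq\rho$. For small $\eps$ we have $\rho_\eps=\rho$ in fixed punctured neighborhoods of $0$ and $\infty$, and $\sup(\rho_\eps^2-\rho^2)\to0$ as $\eps\to0$. The metric $\rho_\eps|dw|$ on $\C^*$ is smooth and non-positively curved. It is complete because $N\geq2$.

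Below, constants $C$ and implied constants do not depend on $\eps$.
\smallskip

\noindent\textbf{Step 2: The geodesic homotopy.}
Let $\phi=g\circ f^{-1}$, so $\phi(w)=w+O(w^{n+1})$. The functions $f/z$ and $g/z$ are continuous and zero-free on $\overline\D$. Hence $\phi(w)=we^{\Lambda(w)}$, where $\Lambda$ is holomorphic and $|\Lambda(w)|\leq C|w|^n$ on $\Omega$.

Let $w\in\Omega\setminus\{0\}$. By the Cartan--Hadamard theorem, the path $we^{t\Lambda(w)}$, $0\leq t\leq1$, is homotopic in $\C^*$, with fixed ends, to a unique geodesic parametrized by $[0,1]$. Its initial velocity $V(w)\in\C$ depends smoothly on $w$. Its length $\rho_\eps(w)|V(w)|$ is at most the length of the path. Since $\rho_\eps$ is comparable to $|w|^{-N/2}$ on bounded sets, we obtain
\begin{equation}\label{eq:V}
|V(w)|\leq C|w|^{n+1}.
\end{equation}

\noindent\textbf{Step 3: A pointwise inequality.}
Move $w$ in a direction $\xi\in\T$. The resulting variation of geodesics is a Jacobi field with initial value $\xi$, final value $\phi'(w)\xi$, and initial covariant derivative
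$$
\nabla_\xi V=\rho_\eps^{-2}\,\partial(\rho_\eps^2V)\,\xi+\dbar V\,\overline\xi .
$$
In non-positive curvature, the squared norm of a Jacobi field is convex. Therefore
$$
\rho_\eps(\phi)^2|\phi'|^2\geq\rho_\eps^2+2\re\partial(\rho_\eps^2V)
+2\rho_\eps^2\re\bigl(\overline\xi^{\,2}\,\dbar V\bigr).
$$
Choose $\xi$ so that the last term equals $2\rho_\eps^2|\dbar V|$. Since $Q$ is holomorphic and $|Q|\leq\rho_\eps^2$, we find that
\begin{equation}\label{eq:defect}
e:=\rho_\eps(\phi)^2|\phi'|^2-\rho_\eps^2-2\re\bigl[\partial(\rho_\eps^2V)+\dbar(QV)\bigr]\geq0 .
\end{equation}

Near $0$ we can compute $e$. There the metric is $|d\zeta|$, where $\zeta$ is a local primitive of $\sqrt Q$. Since $\phi(w)-w=o(|w|)$, there is a punctured disk $U$ about $0$, independent of $\eps$, such that for $w\in U$ our geodesic is a short straight segment in the coordinate $\zeta$. Thus $u=\zeta'V=\zeta\circ\phi-\zeta$ is holomorphic on $U$, defined up to sign, and independent of $\eps$. Substitution gives
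$$
e=|\zeta'+u'|^2-|\zeta'|^2-2\re(\overline{\zeta'}u')=|u'|^2\quad\text{on }U.
$$

\noindent\textbf{Step 4: Integration.}
Let $G=f(\{r<|z|<r'\})$. As $\phi$ is injective, \eqref{eq:defect} and Stokes' formula give
\begin{equation}\label{eq:stokes}
\int_{U\cap G}|u'|^2\leq\int_{\phi(G)}\rho_\eps^2-\int_G\rho_\eps^2
+\int_{\partial G}|V|\,\bigl|\rho_\eps^2\,d\overline w-Q\,dw\bigr| .
\end{equation}
By \eqref{eq:V}, the inner boundary contributes $O(r)$. On the outer boundary, $w=f(r'e^{i\theta})$ and $Q\,dw^2=P\,d\theta^2$. Hence
$$
\bigl|\rho_\eps^2\,d\overline w-Q\,dw\bigr|\leq
\Bigl(\rho_\eps^2-|Q|+|Q|\,\Bigl|1-\frac{P}{|P|}\Bigr|\Bigr)|f'|\,d\theta .
$$
As $r'\to1$, we have $P/|P|\to1$ for almost every $\theta$, and $\rho^2-|Q|\to0$ uniformly by \eqref{eq:liminf}. So in the limit the outer boundary contributes at most $C\sup(\rho_\eps^2-\rho^2)$.

The symmetric difference of $f(r\D)$ and $g(r\D)$ has area $O(r^{n+2})$, and $\rho_\eps^2=O(r^{-n-1})$ on it. Put $\Omega'=g(\D)$. In \eqref{eq:stokes}, let $r'\to1$, then $r\to0$, and then $\eps\to0$. Since $\rho\geq1$, with equality almost everywhere off $\Omega$, we get
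$$
\int_U|u'|^2\leq\int_{\Omega'\setminus\Omega}\rho^2-\int_{\Omega\setminus\Omega'}\rho^2
\leq|\Omega'\setminus\Omega|-|\Omega\setminus\Omega'|=A(g)-A(f).
$$
This proves the inequality. If $A(g)=A(f)$, then $|u|$ is constant on $U$. By \eqref{eq:V}, $|u|=\rho|V|\to0$ at $0$. So $u=0$, and $\phi$ is the identity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $a\in\Int V_n$. For $r<1$ close to $1$, some $g\in\cS$ has the coefficients $a_kr^{1-k}$, $2\leq k\leq n$. The bounded function $g(rz)/r$ shows that $m(a)<\infty$.

Conversely, let $m(a)<\infty$, and let $f$ be extremal. It is bounded by Proposition~\ref{prop:lip}. For every $a'$ there is a unique polynomial $\phi$ of degree at most $n$ with $\phi(0)=0$ and $j(\phi\circ f)=(1,a')$. As $a'\to a$, it tends to the identity, and so becomes injective on $\Omega$. Hence $a\in\Int V_n$, and $m$ is upper semicontinuous at $a$.

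Extremal functions are balanced by Proposition~\ref{prop:nec}. Now let $f$ be balanced, and let $g$ be any extremal function for the coefficients of $f$. Then $g$ is continuous on $\overline\D$ by Proposition~\ref{prop:lip}, so $g=f$ by Proposition~\ref{prop:rigid}. This proves sufficiency and uniqueness.

Finally, let $a'\to a$. By Fatou's lemma and the upper semicontinuity of $m$, every limit point of $f_{a'}$ is extremal for $a$. So $f_{a'}\to f_a$. The inverse map is clearly continuous.
\end{proof}

\section{Regularity of the extremal domain}\label{sec:reg}

Let $f=f_a$, and let $S$ be as in Proposition~\ref{prop:S}.

\subsection{Continuity up to the boundary}

\begin{lem}\label{lem:cont}
The function $Q\circ f$ extends continuously to $\overline\D\setminus\{0\}$, and has modulus at least $1$ on $\T$.
\end{lem}

\begin{proof}
By (B1)--(B3), we only have to control the argument of $Q$ near a point $w_0\in\partial D$.

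By (B2), the meromorphic function $Q$ on $D$ is proper over $\D$ and over $\widehat\C\setminus\overline\D$. So it is a finite branched covering (possibly empty) of each of these disks. Let $B_r$ be the disk of radius $r$ about $w_0$, and choose $r_0$ such that $1/2\leq|Q|\leq2$ on $D\cap B_{r_0}$. Then $\int_{D\cap B_{r_0}}|Q'/Q|^2<\infty$. Given $\eps>0$, the Cauchy--Schwarz inequality provides $r<r_0$ with
$$
\int_{D\cap\partial B_r}|Q'/Q|\,|dw|<\eps .
$$
So the set $\Theta\subset\T$ of values of $Q/|Q|$ on $D\cap\partial B_r$ has length less than $\eps$.

Let $w\in D\cap B_r$, with $|Q(w)|\neq1$. Take the radial path from $Q(w)$ to $0$ or $\infty$ that avoids $\T$, and lift it starting at $w$. The lift ends at a zero or pole of $Q$, so it crosses $\partial B_r$. Therefore $Q(w)/|Q(w)|\in\Theta$. The same holds if $|Q(w)|=1$, because $Q$ is open, and so takes nearby values of the same argument and of different modulus.

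Thus $\arg Q$ oscillates by less than $\eps$ on every connected subset of $D\cap B_r$. Since $f$ is continuous on $\overline\D$, the lemma follows.
\end{proof}

\subsection{Sheets at a boundary point}\label{subsec:sheets}

Let $z_0\in\T$ and $w_0=f(z_0)$. The function $P$ vanishes at $z_0$ to an even order $2k\geq0$. So
$$
\zeta(z)=\int_{z_0}^z\sqrt{-P(z)}\,\frac{dz}{z}
$$
is holomorphic near $z_0$, is real on $\T$, and vanishes to order $k+1$. A neighborhood of $z_0$ in $\overline\D$ is divided into $k+1$ sectors, each of which $\zeta$ maps onto an upper or lower half-disk. We call the corresponding maps $F=f\circ\zeta^{-1}$ the \emph{sheets} at $w_0$. They satisfy
\begin{equation}\label{eq:sheet}
F'^{\,2}=1/Q(F),\qquad(S\circ F)'=1/F' .
\end{equation}
By Lemma~\ref{lem:cont}, each sheet is $C^1$ up to the diameter, with $F'\neq0$. Its image therefore has density $1/2$ at $w_0$. Distinct sheets have disjoint open images, since $f$ is univalent. So there are at most two sheets at $w_0$, counting all preimages $z_0$.

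If $w_0\in D$, then $\Omega$ has density $1$ at $w_0$, and there are two sheets. Each is a restriction of the inverse of a primitive of $\sqrt Q$, so it is holomorphic at $0$. Near $w_0$, the set $\partial\Omega$ is then an analytic arc with $Q\,dw^2>0$. This arc passes through $w_0$ if $w_0$ has two preimages. It ends at $w_0$ if there is one preimage, which is then a double zero of $P$.

If there is only one sheet, then near $w_0$ the domain $\Omega$ is one side of a $C^1$ arc. This arc lies in $\partial D$, so $|F'|=1$ on the diameter. By reflection, $F$ is holomorphic at $0$, and the arc is analytic.

It remains to consider a point $w_0\in\partial D$ with two sheets. Changing the sign of $\zeta$ if necessary, we let $F_+$ be defined on an upper half-disk and $F_-$ on a lower one. Their images are disjoint and $|F_\pm'(0)|=1$, so $F_+'(0)=F_-'(0)=:c$. Replace $w$ by $\overline c(w-w_0)$ and $S$ by $c(S-S(w_0))$, and keep the notation $Q=S'$. This preserves \eqref{eq:S} and \eqref{eq:sheet}, and gives $F_\pm(0)=0$ and $F_\pm'(0)=1$.

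Write $w=x+iy$. The images of the diameters are now $C^1$ graphs $y=\eta_\pm(x)$, with $\eta_+\geq\eta_-$. Locally,
$$
\C\setminus\overline\Omega=\{\eta_-(x)<y<\eta_+(x)\}.
$$
If both sheets come from the same $z_0$, then on one side of $0$ the graphs coincide and lie in $\Omega$. All other points of the graphs lie in $\partial\Omega$.

We call a side of $x=0$ \emph{closed} if $\eta_+=\eta_-$ on an interval adjacent to $0$ on that side. We call it \emph{free} if $|F_+'|=|F_-'|=1$ over such an interval.

\subsection{Finiteness of the contact pattern}

\begin{lem}\label{lem:sides}
Each side of $0$ is closed or free.
\end{lem}

\begin{proof}
\textbf{Step 1: Two minimal graphs.}
On either half-disk, write $F'=e^L$, with $L=\alpha+i\beta$ and $L(0)=0$. Put
$$
X+iY=\tfrac12\bigl(F+\overline{S\circ F}\bigr),\qquad Z=|\im\zeta| .
$$
By \eqref{eq:sheet}, $dX=\re(\cosh L\,d\zeta)$ and $dY=\im(\sinh L\,d\zeta)$. Since $\cosh^2L-\sinh^2L=1$, the map $(X,Y,Z)$ is conformal and harmonic. It therefore parametrizes a minimal surface. Near $0$ this surface is a graph $Y=y_\pm(X,Z)$ over a half-neighborhood of $0$ in $\{Z\geq0\}$. The function $y_\pm$ is $C^1$ up to the axis $Z=0$, and real-analytic above it. From
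$$
dY=\tan\beta\,dX+\frac{\sinh\alpha}{\cos\beta}\,d(\im\zeta)
$$
we obtain
\begin{equation}\label{eq:normal}
\partial_Zy_\pm=\pm\frac{\sinh\alpha_\pm}{\cos\beta_\pm}.
\end{equation}

Let $\delta=y_+-y_-$. Along a vertical segment between the graphs of $\eta_-$ and $\eta_+$, the function $\frac12(w+\overline S)$ differs from $w$ by a constant. So the two ends of the segment have the same value of $X$, and
$$
\delta(X,0)=\eta_+(x)-\eta_-(x)\geq0 .
$$
Consider the following two open subsets of the axis.
\begin{itemize}
\item $I_+$ is the set where $\delta>0$. The corresponding points of both graphs lie in $\partial D$. So $\alpha_\pm=0$ and $\partial_Zy_\pm=0$ on $I_+$.
\item $I_-$ is the set where $\alpha_+<0$ or $\alpha_-<0$. By (B2), the corresponding point lies in $D$. So $\delta=0$ and $\alpha_+=\alpha_-<0$ on $I_-$. By \eqref{eq:normal}, $\delta<0$ just above each point of $I_-$.
\end{itemize}
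Suppose that one side is neither closed nor free. On that side both graphs lie in $\partial\Omega$, so $\alpha_\pm\leq0$. Hence $I_+$ and $I_-$ both accumulate at $0$ from that side.
\smallskip

\noindent\textbf{Step 2: A good semicircle.}
Both sheets extend holomorphically across the points corresponding to $I_+$, by reflection. They also extend at points corresponding to the interior of $\{\delta(\cdot,0)=0\}$, as these are mapped into $D$. So $\delta$ extends real-analytically across a dense open subset of the axis.

Choose a small closed half-disk $H\subset\{Z\geq0\}$ whose diameter contains $0$ in its interior and has both ends in this subset. Then $\delta$ is real-analytic on the closed semicircle $\Gamma\subset\partial H$. Consequently, $\{\delta>0\}\cap\Gamma$ has finitely many components.
\smallskip

\noindent\textbf{Step 3: Every nodal domain meets $\Gamma$.}
Suppose that a component $O$ of $H\cap\{\delta\neq0\}$ misses $\Gamma$. The function $\delta\chi_O$ is Lipschitz on $H$, and vanishes on $\partial H\setminus I_+$. Let $M(\mathbf v)=\mathbf v/\sqrt{1+|\mathbf v|^2}$. The field $M(\nabla y_+)-M(\nabla y_-)$ is continuous on $H$, and divergence-free inside by the minimal surface equation. Its normal component vanishes on $I_+$. Hence
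$$
\int_O\bigl(M(\nabla y_+)-M(\nabla y_-)\bigr)\cdot\nabla\delta=0 .
$$
Since $M$ is strictly monotone, $\delta$ is a non-zero constant on $O$. Then $O$ is open and closed in $H$, which is impossible.
\smallskip

\noindent\textbf{Step 4: Conclusion.}
By Steps 2 and 3, the set $H\cap\{\delta>0\}$ has finitely many components. So one of them contains two points of $I_+$ that are separated on the axis by a point of $I_-$. Join them within this component by a simple arc that meets $\partial H$ only at its ends. This arc separates a component of $\{\delta<0\}$ from $\Gamma$, contrary to Step 3.
\end{proof}

\begin{prop}\label{prop:local}
A point $w_0\in\partial D$ with two sheets is a double point or a cusp. No slit accumulates at a double point. At a cusp, the slit set is locally either empty or a single arc ending at $w_0$. In both cases, each sheet is a convergent power series in $\zeta^{1/2}$.
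\end{prop}

\begin{proof}
Since $w_0\notin D$, the two sides are not both closed. If both are free, then $F_\pm$ are holomorphic at $0$ by reflection. The analytic function $\eta_+-\eta_-$ is not identically zero, so $w_0$ is a double point.

Otherwise, by Lemma~\ref{lem:sides}, we may assume that the left side is closed and the right side is free. For $\zeta<0$, both sheets parametrize the same arc of $D$, starting from $w_0$, with the same speed $|Q|^{-1/2}$. So they agree there. They glue to a univalent function $F$ on a disk slit along the positive axis.

The function $F'(\tau^2)$ is continuous on a closed upper half-disk and unimodular on its diameter. By reflection, $F(\tau^2)=\tau^2+O(\tau^3)$ is holomorphic at $0$. Consequently, $\eta_\pm(x)=\eta(\pm\sqrt x)$ for small $x\geq0$, where $\eta$ is analytic. As the right side is not closed, $\eta_+>\eta_-$ for small $x>0$. Thus $w_0$ is a cusp. The arc $F(\{\zeta<0\})$ is a slit if $w_0$ has two preimages under $f$, and lies in $\Omega$ if it has one.
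\end{proof}

\subsection{The global description}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
(1) Section~\ref{subsec:sheets} and Proposition~\ref{prop:local} describe $\partial\Omega$ near each of its points. The claim follows by compactness.

(2) By the same description, the closure of $D\setminus\Omega$ is a compact one-dimensional manifold, whose endpoints are cusps or points of $D$. No component is a closed curve, because $\Omega$ is connected and lies on both sides of it. No component has both ends in $D$, because $\partial\Omega$ is connected. Each endpoint in $D$ comes from a double zero of $P$, and $P$ has at most $2n-2$ zeros.

(3) On each sector we have $f=F\circ\zeta$. The sheet $F$ is holomorphic at $0$, except possibly at a cusp, where $F(\zeta)=\zeta+O(\zeta^{3/2})$ is a series in $\zeta^{1/2}$. If the cusp has one preimage, then $\zeta^{1/2}$ is a local coordinate, and $f$ is holomorphic there. If it has two, then $\zeta$ is a local coordinate at each of them. Both assertions follow.

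(4) We use the sheets as boundary charts at regular and double points, and the maps $F(\tau^2)$ at cusps. They make $D$ the interior of a compact bordered Riemann surface. In these charts, $w$ and $S$ extend holomorphically across the border. By \eqref{eq:sheet} and (B2), $dS=d\overline w$ along the border.

Let $\iota$ be the anti-conformal involution of the double. The differentials $dw$ on $D$ and $\iota^*d\overline S$ on $\iota(D)$ agree along the border. So they glue to a meromorphic differential. Its only pole is at $\iota(0)$, and has order at most $n+1$. Also,
$$
\int_\Omega h'=\frac i2\int_{\partial D}h\,d\overline w=\frac i2\int_{\partial D}h\,dS=-\pi\Res_0(hQ).
$$
Finally, suppose that $D$ is simply connected, and let $p:\D\to D$ be a Riemann map with $p(0)=0$. Then $p'(\xi)\,d\xi$ extends to $\widehat\C$ with a single pole, at $\infty$, of order at most $n+1$. So $p$ is a polynomial of degree at most $n$.
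\end{proof}

\section{Extremal domains in low order}\label{sec:ex}

\subsection{Explicit solutions}

Let $\kappa\geq1$ and $b\in\R$ satisfy $\kappa(2-|b|)\geq2$. Put $\sigma(z)=z+1/z$. The equation
$$
\sigma(\omega(z))=\kappa\,(\sigma(z)-b)
$$
defines a conformal map $\omega$ of $\D$ onto $\D$ minus two real slits, possibly empty, that start at $\pm1$. Writing $v=z/(1-bz+z^2)=z+bz^2+(b^2-1)z^3+\cdots$, we have $\omega=v/\kappa+v^3/\kappa^3+O(z^5)$.

\begin{proof}[Proof of Theorem~\ref{thm:C} (first part)]
Let $p(\xi)=\kappa(\xi-\xi^3/3)$ and $f=p\circ\omega$. Then $f\in\cS$, and $D$ is the Jordan domain $p(\D)$. The function $Q$ defined by $Q(p(\xi))=\xi^{-4}$ satisfies (B1)--(B3). Moreover,
$$
Q\,dw^2=\kappa^2\,d\sigma(\xi)^2=\kappa^4\,d\sigma(z)^2 .
$$
So \eqref{eq:Q} holds with $P=-\kappa^4(z-1/z)^2$, which is non-negative on $\T$. Thus $f$ is balanced of order $3$, and it is extremal by Theorem~\ref{thm:A}. We compute
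$$
a_2=b,\qquad1+a_3-a_2^2=\frac{2}{3\kappa^2},\qquad A(f)=\frac{4\pi\kappa^2}{3}.
$$
The condition $\kappa(2-|b|)\geq2$ gives exactly the stated range. Eliminating $\kappa$ gives the formula.
\end{proof}

\begin{remark}\label{rem:two}
Take instead $p(\xi)=\kappa(\xi+\xi^2/2)$, $b=2-2/\kappa$, and $Q(p(\xi))=-\xi^{-3}$. Then $Q\,dw^2=-\kappa^2d\sigma(\xi)^2/(\sigma(\xi)-2)$. So $p\circ\omega$ is balanced of order $2$, with $P=\kappa^3(2+z+1/z)$. Here $a_2=2-3/(2\kappa)$ and $A=3\pi\kappa^2/2$. This recovers the theorem of \cite{ASS99}.
\end{remark}

\subsection{An extremal domain with a hole}

We will use the theorem of Lee and Makarov that a bounded quadrature domain whose Schwarz function has a single pole, of order $d\geq2$, has connectivity at most $d-1$ \cite[Corollary~1.1]{LM16}. If the pole is simple, the domain is a disk.

\begin{proof}[Proof of Theorem~\ref{thm:C} (second part)]
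Put $a(c)=(c,c^2/3)$, $c_0=\sqrt3/2$, and
$$
q_c(z)=\frac{(1+cz)^3-1}{3c}=z+cz^2+\frac{c^2}{3}z^3 .
$$
The disk $\{|\xi-1|<c_0\}$ is inscribed in the sector $\{|\arg\xi|<\pi/3\}$. Hence $q=q_{c_0}$ is univalent, while $q_c$ is not univalent for $c>c_0$. The derivative $q'$ has no zeros on $\T$, and $q(\T)$ has exactly one point of self-contact. In particular, $\Int\overline{q(\D)}=q(\D)$. By the series for $A$, we have $f_{a(c_0)}=q$. So $a(c)\in\Int V_3$ for $c$ near $c_0$.

Suppose that the domains $D_k$ of $f_k=f_{a(c_k)}$ are simply connected for some sequence $c_k\downarrow c_0$, $c_k>c_0$. By Theorem~\ref{thm:B}, $D_k=p_k(\D)$ for univalent polynomials $p_k$ of degree at most $3$, with $p_k(0)=0$. By Schwarz's lemma, we may take $p_k'(0)\geq1$. If $D_k$ had no slit, then $f_k=p_k=q_{c_k}$, which is not univalent. So $D_k$ has a cusp, and $p_k'$ has a zero on $\T$.

By Theorem~\ref{thm:A} and its proof, $f_k\to q$ and $\limsup A(p_k)=\limsup m(a(c_k))\leq A(q)$. Pass to a subsequence along which $p_k$ and $p_k^{-1}\circ f_k$ converge. The limit $p$ of the $p_k$ is univalent, $p(\D)\supset q(\D)$, and $A(p)\leq A(q)$. Hence $p(\D)\subset\Int\overline{q(\D)}=q(\D)$, and $p=q$. But $p'$ has a zero on $\T$. This contradiction shows that $D$ is multiply connected for all $c>c_0$ close to $c_0$.

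Fix such a $c$, and suppose that $D$ is a quadrature domain. Its Schwarz function agrees with $S$ on an analytic arc of the outer boundary, and hence throughout $D$. So $S=\overline w$ on all of $\partial D$. Since $S$ has a single pole, of order at most $3$, the domain $D$ is doubly connected. As $\Omega$ is connected and simply connected, exactly one slit $\gamma$ joins the two components of $\widehat\C\setminus D$.

By uniqueness, $f_{a(c)}$ has real coefficients. Complex conjugation therefore preserves $\gamma$ and each component of $\widehat\C\setminus D$, so it fixes both ends of $\gamma$. A continuous involution of an arc that fixes its ends is the identity. Hence $\gamma$ is a real segment, and $Q\geq1$ on $\gamma$ by (B3) and Theorem~\ref{thm:B}(2). On the other hand, $\int_\gamma(Q-1)\,dx=0$, because $S-\overline w$ vanishes at both ends. So $Q\equiv1$, which is impossible since $Q$ has a pole at $0$.
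\end{proof}

\begin{thebibliography}{ASS06}

\bibitem[AS74]{AS74} D.~Aharonov and H.~S. Shapiro, \emph{A minimal-area problem in conformal mapping}, in: Symposium on Complex Analysis (Canterbury, 1973), London Math. Soc. Lecture Note Ser. 12, 1974, 1--5.

\bibitem[AS76]{AS76} D.~Aharonov and H.~S. Shapiro, \emph{Domains on which analytic functions satisfy quadrature identities}, J. Anal. Math. 30 (1976), 39--73.

\bibitem[ASS99]{ASS99} D.~Aharonov, H.~S. Shapiro and A.~Yu. Solynin, \emph{A minimal area problem in conformal mapping}, J. Anal. Math. 78 (1999), 157--176.

\bibitem[ASS01]{ASS01} D.~Aharonov, H.~S. Shapiro and A.~Yu. Solynin, \emph{A minimal area problem in conformal mapping II}, J. Anal. Math. 83 (2001), 259--288.

\bibitem[ASS06]{ASS06} D.~Aharonov, H.~S. Shapiro and A.~Yu. Solynin, \emph{Minimal area problems for functions with integral representation}, J. Anal. Math. 98 (2006), 83--111.

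\bibitem[AB60]{AB60} L.~Ahlfors and L.~Bers, \emph{Riemann's mapping theorem for variable metrics}, Ann. of Math. 72 (1960), 385--404.

\bibitem[AIM09]{AIM09} K.~Astala, T.~Iwaniec and G.~Martin, \emph{Elliptic partial differential equations and quasiconformal mappings in the plane}, Princeton Univ. Press, 2009.

\bibitem[BS04]{BS04} R.~W. Barnard and A.~Yu. Solynin, \emph{Local variations and minimal area problem for Carath\'eodory functions}, Indiana Univ. Math. J. 53 (2004), 135--167.

\bibitem[DSV21]{DSV21} G.~De~Philippis, L.~Spolaor and B.~Velichkov, \emph{(Quasi-)conformal methods in two-dimensional free boundary problems}, arXiv:2110.14075.

\bibitem[FSV24]{FSV24} L.~Ferreri, L.~Spolaor and B.~Velichkov, \emph{On the fine structure of the solutions to nonlinear thin two-membrane problems in 2D}, preprint, 2024.

\bibitem[Gus83]{Gus83} B.~Gustafsson, \emph{Quadrature identities and the Schottky double}, Acta Appl. Math. 1 (1983), 209--240.

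\bibitem[Har67]{Har67} P.~Hartman, \emph{On homotopic harmonic maps}, Canad. J. Math. 19 (1967), 673--687.

\bibitem[LM16]{LM16} S.-Y. Lee and N.~G. Makarov, \emph{Topology of quadrature domains}, J. Amer. Math. Soc. 29 (2016), 333--369; arXiv:1307.0487.

\bibitem[Lew72]{Lew72} H.~Lewy, \emph{On the coincidence set in variational inequalities}, J. Differential Geom. 6 (1972), 497--501.

\bibitem[Sak91]{Sak91} M.~Sakai, \emph{Regularity of a boundary having a Schwarz function}, Acta Math. 166 (1991), 263--297.

\bibitem[SS50]{SS50} A.~C. Schaeffer and D.~C. Spencer, \emph{Coefficient regions for schlicht functions}, Amer. Math. Soc. Colloq. Publ. 35, 1950.

\bibitem[Tei38]{Tei38} O.~Teichm\"uller, \emph{Ungleichungen zwischen den Koeffizienten schlichter Funktionen}, Sitzungsber. Preuss. Akad. Wiss., Phys.-Math. Kl. (1938), 363--375.

\bibitem[Tra14]{Tra14} M.~Traizet, \emph{Classification of the solutions to an overdetermined elliptic problem in the plane}, Geom. Funct. Anal. 24 (2014), 690--720.

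\end{thebibliography}

\end{document}
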